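# Parameter estimation for Einstein-dilaton-Gauss-Bonnet gravity with the ringdown of unequal-mass mergers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ringdown forecasts for Einstein-dilaton-Gauss-Bonnet (EdGB) gravity rely on shifts of the quasinormal mode (QNM) frequencies. These are quadratic in the coupling $\zeta=\alpha/M^2$ of the remnant, so a signal-to-noise ratio (SNR) $\rho$ reaches only $\zeta\sim\rho^{-1/2}$. We show that at small mass ratio $q$ the ringdown contains parametrically larger effects, driven by the scalar charge of the lighter progenitor. Its plunge excites scalar modes, which produce gravitational lines of relative amplitude $\zeta^2/q^2$ and $\zeta^2/q^3$. We derive their coefficients at large azimuthal number $m$, for quasicircular prograde mergers of any subextremal spin. With the mass, spin, amplitude and phase marginalized, the first line lets a single harmonic reach $\Delta\zeta_{\max}=q\,(r_0/M)^{3/2}/\sqrt{2\rho}$ for a nonspinning secondary, where $r_0$ is the light-ring radius. The second line improves the scaling to $q^{3/2}\rho^{-1/2}$. The results apply to LISA, TaiJi and TianQin alike. The constants are asymptotic in $m$, and their values at $m=2$ are extrapolations.

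## I. Introduction

Space-based detectors will record the ringdown of massive black holes with SNRs in the thousands, and so will test gravity on scales inaccessible from the ground. EdGB gravity is a natural target. Its field equations are of second order, and its black holes carry scalar hair [1]. Its QNM spectrum is known for static [2], slowly rotating [3] and rapidly rotating [4] black holes.

Shao, Hu and Shao [5] used the shifted $(2,2)$ and $(3,3)$ frequencies to forecast the uncertainty $\Delta\zeta$ for LISA, TaiJi and TianQin. They found that $\Delta\zeta$ grows as $\zeta$ decreases, and defined the reach $\Delta\zeta_{\max}$ as the solution of $\Delta\zeta=\zeta$. Later work treated realistic spins, populations [6] and real events [7]. In these analyses the coupling enters through the spectrum of the remnant, so the remnant mass sets the bound.

The gravitational signal also contains lines at the scalar QNM frequencies [2,8,9]. For gravitational initial data they appear at the same order as the shifts [10]. Crescimbeni, Jimenez Forteza and Pani [11] showed that such a line can tighten the bound, even with a single harmonic. They left its amplitude as a free parameter and named its calculation as the most important next step.

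Here we calculate this amplitude for small mass ratio and find the resulting reach. We use the observation of Maselli et al. [12], made for inspirals, that the lighter body carries the larger scalar charge. Simulations also find the scalar ringdown loudest for unequal masses [13]. Scalar–tensor mixing at large multipole was studied for nonrotating black holes in Ref. [14], and purely gravitational quadratic modes in that limit in Ref. [15]. The new results are the excitation ratio (12), the line amplitudes (14) and (18), and the constraints (22) and (24). The derivations use black-hole perturbation theory and geometric optics, and involve no simulations.

Section II sets out the theory and the modes. Section III derives the waveform. Section IV obtains the uncertainty of the coupling, and Sec. V the Bayesian upper limit. Section VI concludes. We set $G=c=1$.

## II. Einstein-dilaton-Gauss-Bonnet gravity

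In the conventions of Ref. [5], the action is

$$
I=\frac1{16\pi}\int d^4x\sqrt{-g}\left[R-\tfrac12(\nabla\phi)^2+\tfrac{\alpha}{4}e^{\phi}\,\mathcal R^2_{\rm GB}\right].\tag{1}
$$

A black hole of mass $\mu=qM$ and dimensionless spin $\chi_2$ has $\phi\to\mu d/r$ at large distance. To leading order in $\alpha/\mu^2$ [3,16],

$$
d=\frac{F\alpha}{2\mu^2}=\frac{F\zeta}{2q^2},\qquad F=\frac{2\big(\sqrt{1-\chi_2^2}-1+\chi_2^2\big)}{\chi_2^2},\tag{2}
$$

with $F=1$ at zero spin. For $q\ll1$ this body is a point particle with $\partial_\phi\ln\mu=-d/4$ [12]. It plunges from the prograde innermost stable circular orbit of a Kerr black hole with spin $a=\chi M$, $0\le\chi<1$. We expand in $\alpha$ and $q$ at fixed $m$, and then evaluate the coefficients at large $m$. As in Ref. [5], we consider the fundamental modes with $l=m$.

These modes live on the prograde light ring $r=r_0$ [17]. Let $\Delta_r=r^2-2Mr+a^2$. A photon of unit energy with the ring's angular momentum $b$ has the radial potential

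$$
\mathcal R=(r^2+a^2-ab)^2-\Delta_r(b-a)^2=r(r-r_0)^2(r+2r_0).
$$

Comparing coefficients gives

$$
b^2-a^2=3r_0^2,\qquad M(b-a)^2=r_0^3.\tag{3}
$$

Near the equator the modes have the form $\mathcal A\,e^{i\omega S}$, with $\omega=m/b$ and

$$
S=-t+b\varphi+\int\frac{\sqrt{\mathcal R}}{\Delta_r}dr+\frac{i\sqrt3\,r_0}{2}\Big(\theta-\frac\pi2\Big)^2+\dots
$$

Here $\sqrt{\mathcal R}$ has the sign of $r-r_0$. Let $k=\nabla S$, with affine parameter $\eta$. On an equatorial ray define $z$ by $d\ln z=\sqrt3\,r_0\,d\eta/r^2$. Integrating $r^2dr/d\eta=\sqrt{\mathcal R}$ gives

$$
\frac{r_0}{r}=\frac{1-4z+z^2}{(1+z)^2}.
$$

The ring is at $z=0$ and infinity is at $z_\infty=2-\sqrt3$.

Let $e_x$ and $e_y$ be unit vectors transverse to $k$, in and normal to the equatorial plane. The Killing vector $\xi=b\partial_t+\partial_\varphi$ preserves $S$, so its norm $\sqrt{\mathcal R}/r$ is the Jacobi field along $e_x$. The Jacobi field along $e_y$ follows from $r^2d\theta/d\eta=\partial_\theta S$. Thus

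$$
J_x\propto r\,\frac{z(1-z)}{(1+z)^3},\qquad J_y\propto r\,z^{i},\qquad
\mathcal A\propto(J_xJ_y)^{-1/2}\propto\frac{z^{-\beta}(1+z)^{3/2}}{r\,(1-z)^{1/2}},\tag{4}
$$

where $\beta=(1+i)/2$. The Jacobi equation for $J_y$ and the tracelessness of the Weyl tensor give

$$
C_{kyky}=-C_{kxkx}=\mathcal E\equiv3r_0^3/r^5.\tag{5}
$$

Define $T=r_0^2\,dt/d\eta$ on the ring. There $z\propto e^{\lambda t}$ with $\lambda=\sqrt3\,r_0/T$. The gravitational and scalar frequencies $\omega_g$ and $\omega_\phi$ therefore both equal $m/b+(1-i)\lambda/2+O(1/m)$, with damping rate $\gamma\simeq\lambda/2$.

We also need their difference. Put $P=(r^2+a^2)\omega-am$, $U=P^2/\Delta_r$ and $x=\cos\theta$. After the radial function is multiplied by $\Delta_r^{s/2}$, the Teukolsky equations for spin weight $s$ [18] read

$$
(\Delta_rX')'+\Big[U+is\frac{\Delta_r}{P}U'-\frac{s^2(r-M)^2}{\Delta_r}-\Lambda\Big]X=0,
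$$

$$
\big((1-x^2)Y'\big)'+\Big[a^2\omega^2x^2-2a\omega sx-\frac{(m+sx)^2}{1-x^2}+\Lambda+2am\omega-a^2\omega^2\Big]Y=0.
$$

The spectrum is even in $s$. At large $m$ it is determined within $m^{-1/2}$ of $r=r_0$ and $x=0$. The leading $s^2$ term is then found by completing the square in each bracket.

At $r_0$ we have $U'=0$, $U=\omega^2r_0^3/M$ and $U''=6r_0^2\omega^2/\Delta_r$. The first two relations imply $(r_0-M)^2/\Delta_r=4M/r_0$. The stationary value of the radial bracket shifts by

$$
s^2\Big[\frac{\Delta_r^2U''}{2P^2}-\frac{(r_0-M)^2}{\Delta_r}\Big]=-\frac{s^2M}{r_0}.
$$

That of the angular bracket shifts by $s^2(b+a)/(b-a)=3s^2M/r_0$. Eliminating $\Lambda$, the combination $U(r_0)-(m-a\omega)^2+2s^2M/r_0$ is independent of $s$ at this order. Its $\omega$ derivative is $2\omega T$. Comparing $s=0$ with $s=2$ gives

$$
\delta\equiv\omega_\phi-\omega_g=\frac{4M}{r_0\,\omega T}\,[1+O(1/m)].\tag{6}
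$$

## III. Ringdown waveform and detector response

An equatorial source excites the polarization $h_{\mu\nu}=h\,(e_xe_x-e_ye_y)_{\mu\nu}$. On a Ricci-flat background, $\delta\mathcal R^2_{\rm GB}=-4C^{\mu\nu\rho\sigma}\nabla_\mu\nabla_\rho h_{\nu\sigma}$, which equals $-8\omega^2\mathcal Eh$ by Eq. (5). At leading order in $\omega$ the Lagrangian is therefore

$$
16\pi\mathcal L=-\tfrac12(\nabla h)^2-\tfrac12(\nabla\phi)^2-2\alpha\omega^2\mathcal E\,h\phi
+4\pi\mu\big[2(e_x\!\cdot u)^2h+d\,\phi\big]\delta_p .\tag{7}
$$

Here $u$ is the four-velocity of the particle and $\delta_p$ is its worldline delta function. Couplings to the hair of the primary contain fewer powers of $\omega$.

**Excitation by the plunge.** Let $A_m$ and $\Phi_m$ be the QNM amplitudes of $rh$ and $r\phi$ at infinity on the equator, before any mixing. A QNM amplitude is the overlap of the source with the $t$–$\varphi$ reflected mode, divided by the norm of the mode [19]. The two fields in Eq. (7) have the same normalization and the same leading mode function, so the norms cancel:

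$$
\frac{\Phi_m}{A_m}\simeq\frac d2\,
\frac{\int\tilde{\mathcal A}\,e^{i\omega W}d\tau}{\int(\tilde e_x\!\cdot u)^2\,\tilde{\mathcal A}\,e^{i\omega W}d\tau},
\qquad W=t-b\varphi+\int\frac{\sqrt{\mathcal R}}{\Delta_r}dr .\tag{8}
$$

Tildes mark the reflected mode, and the integrals run along the plunge.

At a saddle point of $W$, the null vector $\tilde k$ is orthogonal to $u$. Since the motion is equatorial, $u$ is then a combination of $\tilde e_x$ and $\tilde k$. The normalization $u\cdot u=-1$ forces

$$
(\tilde e_x\!\cdot u)^2=-1.\tag{9}
$$

The saddle is complex, and the ratio (8) does not depend on its position. We must still show that a saddle dominates the integrals.

The plunge has specific energy $E$, angular momentum $L$ and $(r^2u^r)^2=(1-E^2)\,r\,(r_I-r)^3$, where $r_I$ is its initial radius [20]. With $D=Eb-L=-\xi\cdot u>0$, the geodesic equations give

$$
W'(r)=\frac{\sqrt{\mathcal R}}{\Delta_r}-\frac{\sqrt r\;n(r)}{\Delta_r\sqrt{1-E^2}\,(r_I-r)^{3/2}},\tag{10}
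$$

where $n=E(r-r_0)^2(r+2r_0)+D[br-2M(b-a)]$. This cubic obeys

$$
n^2-(1-E^2)(r_I-r)^3(r-r_0)^2(r+2r_0)=r\Delta_r\big[(r-r_0)^2(r+2r_0)+D^2r\big].\tag{11}
$$

The last bracket has no positive root, and its roots sum to zero. It thus has one negative root and a complex pair, so all saddles are simple.

Continue $v=\operatorname{Im}W$ into the lower half of the $r$ plane. The function $W$ maps the plunge interval $(r_+,r_I)$ onto the whole real line, and $v>0$ just below this interval. We may therefore move the contour to a level curve $v=c>0$, on which $|e^{i\omega W}|=e^{-\omega c}$. Raise $c$ until the curve first meets a saddle or the real axis. It cannot escape to infinity, where $W$ grows linearly.

A first contact with the axis must be a local minimum of $v$ along the axis, approached from lower values of $v$. There are three cases.

1. For $r>r_I$ and $r\le-2r_0$, $\operatorname{Im}W'$ is a nonzero multiple of $n$. Since $2M(b-a)/b=4Mr_0/(r_0+3M)\le r_0$, the two terms of $n$ never have opposite signs there, and $n\neq0$. Hence $v$ is strictly monotonic.
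2. For $-2r_0<r<0$, $W'$ is imaginary, so $v$ is strictly monotonic except at a saddle.
3. For $0<r<r_+$, Eqs. (10) and (11) show that $W'$ has the sign of $-\Delta_r$, with poles at the horizons. Thus $v$ is constant on $(r_-,r_+)$ and takes a smaller constant value on $(0,r_-)$. Beneath the latter segment $v$ is larger, so that segment cannot be approached from lower values. Neither the former segment nor $r=0$ can be a first contact, because $v$ is smaller on the axis immediately to their left.

The first contact is therefore a simple saddle, at which $\tilde{\mathcal A}$ is finite and nonzero. Stationary phase and Eq. (9) give

$$
\frac{\Phi_m}{A_m}=-\frac d2\,[1+O(1/m)].\tag{12}
$$

If two saddles happen to lie at the same height, Eq. (12) holds for each, and for their sum whenever they do not cancel.

**The scalar-led line.** By Eq. (7), a scalar mode drives the metric through $\Box h=2\alpha\omega^2\mathcal E\phi$. The amplitudes along a ray obey

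$$
\Big(\frac{d}{d\eta}+\frac12\nabla\!\cdot k\Big)h=-i\alpha\omega\mathcal E\phi .
$$

On the ring this becomes $i\,dh/dt=\omega_gh+g\phi$, with $g=3\alpha\omega/T$.

The response at frequency $\omega_\phi$ is dominated by the pole at $\omega_g$. This pole is a distance $\delta=O(1/m)$ away, whereas the others are at least of order $\lambda$ away. Both fields propagate to infinity with the amplitude (4). The metric therefore acquires a line at $\omega_\phi$ with amplitude $\vartheta\Phi_m$, where

$$
\vartheta=\frac g\delta=\frac34\,\zeta Mr_0\omega^2\,[1+O(1/m)].\tag{13}
$$

Combining Eqs. (2), (12) and (13), the waveform in the $l=m$ harmonic is

$$
h(t)=A\Big[e^{-i\omega_gt}-K_m\frac{F\zeta^2}{q^2}\,e^{-i\omega_\phi t}\Big],\qquad
K_m=\frac3{16}Mr_0\omega^2\,[1+O(1/m)].\tag{14}
$$

The form of Eq. (14), with $K_m$ independent of $q$, holds for every $m\ge2$. It uses only that the excitation is linear in $d$ and the conversion is linear in $\alpha$. Scalar excitation that does not involve $d$ is smaller by a factor of order $q^2m^2$.

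In the normalization of Ref. [11], whose coupling is $\alpha/4$, the free amplitude parameter divided by $A$ is $16|K_m|F/q^2$. At $\chi=0$ and $F=1$ this is $m^2/3q^2$. For $q=0.1$ it is far above the values up to 10 explored there.

The same mixing shifts the gravitational frequency by $-g^2/\delta$, which provides a check. At $\chi=0$ the relative shift is $-m^2\zeta^2/108$, or $-0.037\zeta^2$ and $-0.083\zeta^2$ for $m=2$ and $3$. The numerical values [2,5] are $-0.031\zeta^2$ and $-0.099\zeta^2$.

**The quadratic line.** The scalar mode also sources the metric through $\delta R_{\mu\nu}=\frac12\nabla_\mu\phi\nabla_\nu\phi$. This requires no further power of $\alpha$. Take $m$ even and a scalar mode $\phi\propto\mathcal Ae^{i\omega S/2}$ with azimuthal number $m/2$. Then $\delta R_{\mu\nu}\simeq-\frac18\omega^2\phi^2k_\mu k_\nu$.

Write the transverse metric perturbation as $\mathrm{diag}(\psi+h,\psi-h)$. Its Ricci tensor is $\omega^2\psi\,k_\mu k_\nu$ at leading order, so $\psi=-\phi^2/8$.

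The trace $\psi$ generates radiation because the rays are sheared. Consider the Newman–Penrose Bianchi identity that propagates $\Psi_4$ along $k$ [21]. At order $\omega^2$ only the derivative along $k$, the expansion term and the source $\bar\sigma\Phi_{22}$ survive. In terms of $h$ and $\psi$ it reads

$$
\Big(\frac{d}{d\eta}+\frac12\nabla\!\cdot k\Big)h=-\frac\psi2\,\frac{d}{d\eta}\ln\frac{J_x}{J_y}.\tag{15}
$$

If the scalar amplitude is $\mathcal A$, the solution is

$$
h=\frac{\mathcal A}{16}\int\mathcal A\;d\ln\frac{J_x}{J_y}.\tag{16}
$$

The component at twice the scalar frequency is $z^{-2\beta}$ times a power series in $z$. It is obtained by integrating term by term with no constant, since a constant only adds a linear QNM. From Eq. (4), the integrand is proportional to $z^{-\beta-1}\sum_jc_jz^j\,dz$, where

$$
\sum_{j\ge0}c_jz^j=\frac{(1-4z+z^2)\,[\,1-i-4z+(1+i)z^2\,]}{(1-z^2)^{3/2}}.\tag{17}
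$$

At infinity $\psi$ falls as $r^{-2}$ and $h$ as $r^{-1}$. The line at frequency $2\omega_\phi(m/2)$ therefore has, at leading order in $1/m$, the amplitude

$$
C_m=\frac{\kappa}{r_0}\,\Phi_{m/2}^2=\frac{\kappa\,d^2}{4r_0}A_{m/2}^2,\qquad
\kappa=\frac{(1-z_\infty)^{1/2}}{16(1+z_\infty)^{3/2}}\sum_{j\ge0}\frac{c_jz_\infty^j}{j-\beta}.\tag{18}
$$

The terms of the sum begin

$$
2i,\quad-3.215-1.072i,\quad0.862+0.215i,\quad-0.151-0.015i,\quad0.043+0.005i,\quad-0.008,
$$

and the prefactor is $1/26.70$. Hence $\kappa\simeq-0.092+0.042i$, which is nonzero and independent of the spin. Because every $A_m$ is proportional to $\mu$, the relative amplitude is $C_m/A_m\propto qd^2\propto\zeta^2/q^3$.

**Detector response.** The time-delay interferometry response and the noise spectrum enter the inner product through one weight, the squared response divided by the noise. The two lines of Eq. (14) share their angular factors and occupy a band of relative width $\gamma/\omega=O(1/m)$. We assume that the weight is smooth and nonzero at the line frequency. Up to $O(1/m)$, the inner product is then a constant times $\operatorname{Re}\int_0^\infty\bar h_1h_2\,dt$. The detector enters only through the SNR $\rho$ of the harmonic.

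## IV. The SNR and the uncertainty of parameter estimation for EdGB gravity

We first use the template (14). It omits faster-decaying lines, as does the template of Ref. [5]. We marginalize over the complex amplitude $A$ and the complex frequency $\omega_g$. This covers the distance, orientation, phase, mass and spin, and absorbs the usual frequency shift. The ratio $q$ and the factor $F$ only convert the measured line amplitude into $\zeta$, and can be taken from the inspiral.

At $\zeta=0$ the nuisance directions are the complex span of $e^{-i\omega_gt}$ and $te^{-i\omega_gt}$. The marginalized Fisher information for $\zeta^2$ is the squared norm of the part of $\partial h/\partial\zeta^2$ orthogonal to them.

This projection follows from a classical Hardy-space argument, which also underlies QNM filters [22]. A function on $t>0$ is orthogonal to $e^{-i\omega_jt}$ exactly when its Fourier transform vanishes at $\bar\omega_j$. The orthogonal complement of the fitted lines thus consists of the multiples of $\prod_j(\omega-\bar\omega_j)/(\omega-\omega_j)$, with $\omega_g$ counted twice. This factor has unit modulus on the real axis. The fraction of the norm of $e^{-i\omega_\phi t}$ that survives the projection is its modulus at $\bar\omega_\phi$:

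$$
\mathcal B=\prod_j\frac{|\omega_\phi-\omega_j|}{|\omega_\phi-\bar\omega_j|}.\tag{19}
$$

For the template (14), with damping rates $\gamma_g$ and $\gamma_\phi$, this gives

$$
\Delta(\zeta^2)=\frac{q^2}{F|K_m|\rho}\,\sqrt{\frac{\gamma_\phi}{\gamma_g}}\;\frac{|\omega_\phi-\bar\omega_g|^2}{|\omega_\phi-\omega_g|^2}.\tag{20}
$$

At large $m$ the last ratio is $\lambda^2/\delta^2=3r_0^4\omega^2/16M^2$, by Eq. (6). The powers of $\omega$ cancel against $K_m$, leaving

$$
\Delta(\zeta^2)=\frac{q^2}{F\rho}\Big(\frac{r_0}{M}\Big)^3[1+O(1/m)].\tag{21}
$$

Since $\Delta\zeta=\Delta(\zeta^2)/2\zeta$, the uncertainty grows as $\zeta$ decreases, as found in Ref. [5]. Solving $\Delta\zeta=\zeta$ gives our main result,

$$
\boxed{\;\Delta\zeta_{\max}=\frac{q}{\sqrt{2F\rho}}\Big(\frac{r_0}{M}\Big)^{3/2}[1+O(1/m)]\;}\tag{22}
$$

The linearization requires $\rho\gg m^2$. The leading-order charge (2) requires $\rho\gg(r_0/M)^3/q^2$. Without the latter condition, Eq. (21) still holds in the form $\Delta(\zeta d)=(r_0/M)^3/2\rho$.

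Table I shows that spin strengthens the constraint. Any further line fitted with a free amplitude adds one factor to Eq. (19). For example, the factor is $1/2$ for the first overtone and $1/\sqrt5$ for a quadratic line. These factors do not depend on $q$.

**Table I.** The reach (22) and the upper limit (26), in units of $q/\sqrt{F\rho}$.

| $\chi$ | $r_0/M$ | $\Delta\zeta_{\max}$ | $\zeta_{95}$ |
|---|---|---|---|
| 0 | 3.000 | 3.67 | 6.48 |
| 0.5 | 2.347 | 2.54 | 4.48 |
| 0.7 | 2.013 | 2.02 | 3.56 |
| 0.9 | 1.558 | 1.37 | 2.42 |

For comparison, take any template in which the coupling enters only through frequency shifts $\zeta^2\omega_j^{(1)}$, as in Refs. [5–7]. Let mode $j$ have SNR $\rho_j$ and damping rate $\gamma_j$. Even if all other parameters are known exactly, the triangle inequality gives

$$
\frac1{\Delta(\zeta^2)}\le\Big\|\frac{\partial h}{\partial\zeta^2}\Big\|\le\sum_j\frac{\rho_j\,|\omega_j^{(1)}|}{\sqrt2\,\gamma_j}.\tag{23}
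$$

The right side contains no inverse power of $q$. At fixed SNR, Eq. (22) therefore improves on every such analysis by a factor proportional to $1/q$. At fixed distance and remnant mass, $\rho\propto q$, so the reach scales as $q^{1/2}$ instead of $q^{-1/2}$. This reverses the preference for comparable masses found in Ref. [5].

As an illustration, take $\chi=0$, $F=1$ and $\rho_{33}=\rho_{22}/2$. With the coefficients tabulated in Ref. [5], the right side of Eq. (23) is $0.098\rho_{22}+0.456\rho_{33}$. Frequency shifts then give $\Delta\zeta_{\max}\ge1.24/\sqrt{\rho_{22}}$. Extrapolating Eq. (22) to $m=2$ gives $0.37/\sqrt{\rho_{22}}$ at $q=0.1$, with the mass and spin marginalized.

Corrections of order unity in $\Delta(\zeta^2)$ are expected at $m=2$. For example, the Schwarzschild frequencies $M\omega_g=0.3737-0.0890i$ and $M\omega_\phi=0.4836-0.0968i$ give $\mathcal B=0.26$, against the asymptotic value $0.44$.

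The quadratic line gives a further gain as $q\to0$. Fix a large even $m$, and fit finitely many other lines with free amplitudes. Assume that no other line has exactly the frequency $2\omega_\phi(m/2)$. By Eq. (18), $\partial h/\partial\zeta^2$ contains a nonzero term at this frequency, of relative size $F^2q^{-3}$. Exponentials with distinct frequencies are linearly independent. The projection of this derivative off the nuisance directions therefore has norm at least $c\rho F^2q^{-3}$ for small $q$, with $c>0$ independent of $q$. Hence

$$
\Delta\zeta_{\max}\le\frac{q^{3/2}}{F\sqrt{2c\rho}}.\tag{24}
$$

The constant $c$ depends on the template. It is small if the nearby quadratic modes of general relativity are fitted freely, so Eq. (24) is a statement about scaling.

These exponents matter because the secondary must exist. A nonrotating EdGB black hole requires $\alpha/\mu^2\lesssim0.691$ [3], that is, $\zeta\lesssim0.691q^2$. To probe this range, frequency shifts need $\rho\propto q^{-4}$. The scalar-led line needs only $\rho\propto q^{-2}$, and the quadratic line $\rho\propto q^{-1}$.

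## V. Bayesian inference

At large SNR the template (14) is linear in $\zeta^2$ and in the nuisance displacements. For Gaussian noise and smooth nuisance priors, the marginalization is a Gaussian integral. With a flat prior on $\zeta\ge0$, as in Ref. [5],

$$
P(\zeta\,|\,\text{data})\propto\exp\Big[-\frac{(\zeta^2-y)^2}{2\,\Delta(\zeta^2)^2}\Big].\tag{25}
$$

Here $y$ is the matched-filter estimate built from the projected derivative of Sec. IV. In this limit it is unbiased and has standard deviation $\Delta(\zeta^2)$, so it attains Eq. (21).

For noise-free data from general relativity, $y=0$. The variable $\zeta^4/2\Delta(\zeta^2)^2$ then follows a gamma distribution of shape $1/4$, whose 95th percentile is $1.21$. The upper limit is

$$
\zeta_{95}=1.25\,\frac{q}{\sqrt{F\rho}}\Big(\frac{r_0}{M}\Big)^{3/2},\qquad
\alpha_{95}=1.25\,\mu\sqrt{\frac{r_0^3}{FM\rho}}.\tag{26}
$$

The limit on $\alpha$ scales as $\mu M$, whereas frequency shifts give $M^2$. For independent events the Fisher information for $\alpha^2$ adds:

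$$
\frac1{\Delta(\alpha^2)^2}=\sum_i\Big(\frac{F_i\rho_iM_i}{\mu_i^2\,r_{0,i}^3}\Big)^2.\tag{27}
$$

At given remnant mass and SNR, a catalog is dominated by its lightest secondaries and highest spins.

## VI. Concluding remarks

At small mass ratio, the ringdown constraint on EdGB gravity is controlled by the charge of the lighter progenitor. At large $m$ its plunge excites scalar and gravitational modes in the ratio $-d/2$. The curvature of the remnant converts the scalar mode into a gravitational line, and the stress of the scalar mode produces a second line. These improve the reach of frequency-shift tests by factors proportional to $q^{-1}$ and $q^{-3/2}$. The first gain has the closed form (22), which needs one harmonic and no prior knowledge of the remnant mass or spin.

The results have three limitations. First, they are of leading order in $q$ and assume a template with finitely many modes. Second, we have derived the coefficients, and shown them to be nonzero, only at large $m$. Precise forecasts for $m=2,3$ require $K_m$ from the Teukolsky equation, after which Eq. (20) applies for flat noise. Third, inspirals of stellar-mass binaries constrain $\alpha$ far more tightly [23]. The gain here concerns the independent ringdown test at the massive-black-hole scale proposed in Ref. [5].
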